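\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Prj}{\mathbf{P}}
\newcommand{\Sp}{\mathbf{Spaces}}
\newcommand{\LSp}{\mathbf{LSpaces}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

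\title{From semi-theories of arbitrary arity to algebraic theories, and back}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Segal's $\Gamma$-spaces \cite{Se} encode a homotopy coherent structure by a diagram $X$ on an ordinary category, subject to the condition that certain maps $X[n]\to X[1]^n$ be weak equivalences. Badzioch \cite{B2} called a category equipped with such data a semi-theory. He proved that every structure of this kind is algebraic: the homotopy algebras over a semi-theory have the same homotopy category as the strict algebras over a functorially associated simplicial algebraic theory. He also raised the problem of deciding which structures can be described by semi-theories.

In this paper we extend his theorem to products of arbitrary cardinality and show that it extends to no other kind of limit. We also prove a converse: the passage from semi-theories to algebraic theories is itself an equivalence of homotopy theories.

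Fix an infinite regular cardinal $\kappa$, a set $O$ of \emph{objects} and a subset $S\subseteq O$ of \emph{sorts}. For each $c\in O\setminus S$ fix a family $(c_i)$ of fewer than $\kappa$ sorts, the \emph{arity} of $c$. A sort is regarded as its own arity. We assume that every nonempty family of fewer than $\kappa$ sorts is, up to reindexing, the arity of some object. Objects of empty arity are allowed but not required.

\begin{definition}
A \emph{semi-theory} is a simplicial category $\C$ with object set $O$ and with chosen morphisms $p_i\colon c\to c_i$ for $c\notin S$, called projections. It is \emph{discrete} if it is an ordinary category. It is an \emph{algebraic theory} if all maps $\C(b,c)\to\prod_i\C(b,c_i)$ are isomorphisms, and a \emph{Kan theory} if moreover all $\C(b,c)$ are Kan complexes.

A map of semi-theories is a simplicial functor which fixes the objects and preserves the projections. It is a \emph{weak equivalence} if it is one on all spaces of morphisms.
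\end{definition}

\begin{definition}\label{DEF ALG}
A simplicial functor $X\colon\C\to\Sp$ is a \emph{homotopy algebra} if the projections exhibit each $X(c)$ as the homotopy product of the spaces $X(c_i)$. It is a \emph{strict algebra} if the maps $X(c)\to\prod_iX(c_i)$ are isomorphisms. A \emph{Kan algebra} is a strict algebra whose values are Kan complexes. Weak equivalences of homotopy algebras and of Kan algebras are defined objectwise.
\end{definition}

The unpointed semi-theories of \cite{B2} are the discrete semi-theories with $\kappa=\aleph_0$, $O=\{[1],[2],\dots\}$ and $S=\{[1]\}$. Pointed ones are included by adding $[0]$, although we make no attempt to keep our constructions strictly pointed. Arbitrary product sketches are included as well (remark \ref{SKETCH}).

Every Kan algebra is a homotopy algebra. For $\kappa=\aleph_0$ the Kan conditions are harmless, since $\mathrm{Ex}^\infty$ preserves finite products. For larger $\kappa$ they are not. The ray $X=(0\to1\to2\to\cdots)$, a union of $1$-simplices, is weakly contractible, while $X^{\N}$ is disconnected. Hence no fibrant replacement of spaces preserves countable products, and a strict algebra need not be a homotopy algebra. Nevertheless the following holds.

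\begin{theorem}\label{MAIN 1}
For every semi-theory $\C$ there is a Kan theory $\T_\C$, functorial in $\C$, such that the homotopy theories of homotopy $\C$-algebras and of Kan $\T_\C$-algebras are equivalent. More precisely, the strict $\T_\C$-algebras form a left proper combinatorial model category whose fibrant objects are the Kan algebras, and a natural chain of Quillen equivalences connects it with the model category of homotopy $\C$-algebras.
\end{theorem}

The equivalence preserves the homotopy types of the spaces $X(c)$. Call a map of semi-theories a \emph{Morita equivalence} if it induces an equivalence of the homotopy categories of homotopy algebras.

\begin{theorem}\label{MAIN 2}
\textup{(i)} A map $\C\to\C'$ is a Morita equivalence if and only if $\T_\C\to\T_{\C'}$ is a weak equivalence.

\textup{(ii)} The functor $\C\mapsto\T_\C$ is an equivalence of homotopy theories from discrete semi-theories, with Morita equivalences, to Kan theories, with weak equivalences. In particular every Kan theory is weakly equivalent to $\T_\C$ for some discrete $\C$.
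\end{theorem}

Part (ii) appears to be new even for one sort and finite arities. In that case it says that the structures described by the unpointed semi-theories of \cite{B2} are exactly those described by unpointed simplicial algebraic theories.

The main step toward both theorems is a rigidification result with no hypothesis on the theory.

\begin{theorem}\label{RIGID}
For every algebraic theory $\T$ the inclusion of Kan $\T$-algebras into homotopy $\T$-algebras is an equivalence of homotopy theories.
\end{theorem}

A version with no bound on the arities, which covers every monad on sets, is given in corollary \ref{UNBOUNDED}.

Finally, one may ask for the same results for arbitrary limits. By a \emph{sketch of shape $\J$} we mean a small category with a set of cones over $\J$-indexed diagrams. Its \emph{homotopy models} are the diagrams of spaces which take these cones to homotopy limit cones. Products turn out to be the whole range.

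\begin{theorem}\label{SHAPES}
For a small category $\J$ the following are equivalent.
\begin{itemize}
\item[(i)] For every sketch of shape $\J$ the homotopy theory of its homotopy models is equivalent to that of the Kan algebras over some algebraic theory, with any sorts and arities.
\item[(ii)] The idempotent completion of each component of $\J$ has an initial object, so that limits over $\J$ are products.
\end{itemize}
\end{theorem}

\medskip
\noindent{\bf Relationship to earlier work.}
For $\kappa=\aleph_0$, theorem \ref{RIGID} is due to Badzioch \cite{B1} and Bergner \cite{Be}. In that case the equivalence of theorem \ref{MAIN 1}, and theorem \ref{MAIN 2}(i), are due to Badzioch \cite{B2} and, for many sorts and finite product sketches, to Corrigan-Salter \cite{CS}. Rosick\'y \cite{Ro} and Caviglia and Horel \cite{CH} rigidify models of certain finite limit theories. The extension to infinite arities indicated in \cite[2.4(3)]{Ro} requires a fibrant replacement preserving the limits in question, which the ray rules out.

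Infinitary theories have mostly been treated under the Malcev condition, which forces all simplicial algebras to be Kan and goes back to Quillen \cite[II.4]{Qu}. The closest work is that of Balderrama and Pstr\k{a}gowski \cite{BP}. They show that the models of a Malcev theory form its free cocompletion under geometric realizations. They also construct free resolutions of models of general theories; for a discrete theory this is closely related to rigidifying a single homotopy algebra. Theorem \ref{RIGID} compares the entire homotopy theories, for simplicial $\T$ and without the Malcev condition.

Theorem \ref{MAIN 2}(ii) is an analogue of the results of Dwyer and Kan \cite{DK} and Barwick and Kan \cite{BK}, by which ordinary categories with weak equivalences model all simplicial categories. There one is free to add objects and to choose the maps to be inverted. Here the objects are fixed, and each carries at most one product condition.

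\medskip
\noindent{\bf Organization of the paper.}
Section \ref{MOD} describes the model categories and deduces theorem \ref{RIGID} from a key lemma. Sections \ref{COMPL} and \ref{RES} construct $\T_\C$ and prove theorem \ref{MAIN 1}. Theorem \ref{MAIN 2} is proved in section \ref{DISC}. The proofs postponed in section \ref{MOD} occupy sections \ref{DEG} and \ref{PF}. Section \ref{LIMITS} contains theorem \ref{SHAPES} and shows that the model structure of theorem \ref{MAIN 1} does not exist for every theory. Section \ref{UNB} treats unbounded arities.

\medskip
\noindent{\bf Notation.}
(i) Spaces are simplicial sets, and sets are regarded as discrete spaces. For a simplicial category $\C$ we write $\Sp^\C$ for the category of simplicial functors and $\C_k$ for the category of $k$-simplices. The $k$-simplices of $X\in\Sp^\C$ form a $\C_k$-diagram of sets $X_k$.

(ii) A functor of categories with weak equivalences is an \emph{equivalence of homotopy theories} if it induces an equivalence of the associated $\infty$-categories (simplicial localizations). This is the case if it has an inverse up to zigzags of natural weak equivalences.

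\section{Model categories}\label{MOD}

\noindent{\bf Homotopy algebras.}
A \emph{product sketch} is a small simplicial category $\C$ with a set of cones $(p_i\colon c\to c_i)$. Its homotopy algebras are defined as in (\ref{DEF ALG}). Let $\LSp^\C$ be the left Bousfield localization of the projective model structure on $\Sp^\C$ at the maps
\begin{equation}\label{LOC}
\coprod_i\C(c_i,-)\lra\C(c,-).
\end{equation}
This is a combinatorial model category whose fibrant objects are the objectwise Kan homotopy algebras \cite[A.3.3.2, A.3.7.3]{HTT}. Its weak equivalences, the \emph{local equivalences}, are the maps $f$ such that $\Map_\C(f,Z)$ is a weak equivalence for every injectively fibrant homotopy algebra $Z$.

We use the following standard facts without comment. A local equivalence between homotopy algebras is an objectwise weak equivalence. Coproducts, filtered colimits, and pushouts with one leg a monomorphism are homotopy colimits, and so preserve local equivalences.

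A \emph{cell complex} is a diagram built from $\emptyset$ by attaching cells $\C(c,-)\times(\partial\Delta[n]\subset\Delta[n])$. The small object argument gives a functorial objectwise weak equivalence $QX\to X$ with $QX$ a cell complex.

\begin{remark}\label{SKETCH}
Every product sketch can be replaced by a semi-theory. Take its objects as sorts, choose $\kappa$ large enough, and move each cone to a new isomorphic copy of its apex. Then, for each missing arity, freely adjoin an object $c$ with projections. Extending a diagram $X$ to such an object amounts to choosing a space over $\prod_iX(c_i)$. So the homotopy theory of homotopy algebras is unchanged.
\end{remark}

\noindent{\bf Maps of semi-theories.}
For a map $G\colon\C\to\C'$ of semi-theories the left Kan extension $G_!$ preserves the maps (\ref{LOC}). Thus $(G_!,G^*)$ is a Quillen pair between $\LSp^\C$ and $\LSp^{\C'}$, and it is a Quillen equivalence exactly when $G$ is a Morita equivalence. Since $G$ fixes the objects, the derived functor of $G^*$ reflects isomorphisms. Hence $G$ is a Morita equivalence if and only if the derived unit is an isomorphism.

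\begin{lemma}\label{MORITA}
Every weak equivalence of semi-theories is a Morita equivalence. Every Morita equivalence of Kan theories is a weak equivalence.
\end{lemma}

\begin{proof}
A weak equivalence induces a Quillen equivalence of the projective model categories \cite{DK}, and this passes to the localizations \cite[3.3.20]{Hi}. If $G\colon\T\to\T'$ is a map of Kan theories, then $\T(c,-)$ is cofibrant, and both $\T(c,-)$ and $G_!\T(c,-)=\T'(c,-)$ are Kan algebras. So the derived unit at $\T(c,-)$ is the map of homotopy algebras $\T(c,-)\to G^*\T'(c,-)$. If it is a local equivalence, it is an objectwise weak equivalence.
\end{proof}

\noindent{\bf Strict algebras.}
The strict algebras over a semi-theory $\C$ form a full subcategory $\Alg^\C\subseteq\Sp^\C$ closed under limits, cotensors and $\kappa$-filtered colimits. It is therefore locally presentable, and the inclusion has a simplicial left adjoint $K$. Restriction along the operators $\C_k\to\C_l$ preserves strict algebras, so the algebras $K(X_k)$ assemble to a strict $\C$-algebra with the universal property of $KX$. Thus $K$, and with it all colimits in $\Alg^\C$, are computed degreewise.

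Let $\T$ be an algebraic theory. A \emph{cell extension} in $\Alg^\T$ is a transfinite composite of pushouts of the maps
\[
K(\T(s,-)\times\partial\Delta[n])\lra K(\T(s,-)\times\Delta[n]),\qquad s\in S.
\]
A \emph{cofibration} is a retract of a cell extension. \emph{Horn extensions} are defined like cell extensions, with horns in place of boundaries. By the small object argument every map of strict algebras factors functorially as a horn extension followed by an objectwise fibration. In particular there is a functorial horn extension $A\to RA$ with $RA$ a Kan algebra. It may change the homotopy types of the spaces $A(c)$, but we have the following key lemma.

\begin{lemma}\label{KEY}
Let $\T$ be an algebraic theory and $X\in\Sp^\T$ a cell complex. Then the unit $X\to KX$ and every horn extension $KX\to A$ are local equivalences.
\end{lemma}

Call a discrete algebraic theory \emph{free} if its strict algebras in sets are the $S$-sorted sets equipped with some specified operations, subject to no equations. Call $\T$ \emph{degreewise free} if every $\T_k$ is free.

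\begin{proposition}\label{MODEL}
If $\T$ is degreewise free, then the cofibrations and the local equivalences make $\Alg^\T$ a left proper combinatorial model category. Its fibrant objects are the Kan algebras, and $K\colon\LSp^\T\to\Alg^\T$ is a left Quillen equivalence.
\end{proposition}

For $\kappa=\aleph_0$ all strict algebras are homotopy algebras, so this is the usual model structure. The proofs of (\ref{KEY}) and (\ref{MODEL}) are given in \S\ref{PF} and do not depend on \S\S\ref{COMPL}--\ref{DISC}.

\begin{proof}[Proof of theorem \ref{RIGID}]
For a homotopy algebra $X$ put $\Phi X=RKQX$. By lemma \ref{KEY} the natural maps
\[
X\lla QX\lra\Phi X
\]
are local equivalences of homotopy algebras, hence objectwise weak equivalences. In particular $\Phi$ preserves weak equivalences.

If $A$ is a Kan algebra, then $QA\to A$ extends to $KQA\to A$. This gives natural maps of Kan algebras
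\[
\Phi A\lra RA\overset{j}{\lla}A.
\]
Since $A$ is Kan, $j$ has a retraction $r$. Lifting $j$ against the objectwise fibration $(RA)^{\Delta[1]}\to RA\times RA$ gives a homotopy from the identity to $jr$. So $j$ is an objectwise weak equivalence. The composites $QA\to\Phi A\to RA$ and $QA\to A\to RA$ agree, so $\Phi A\to RA$ is one too. Thus $\Phi$ is inverse to the inclusion up to natural zigzags of weak equivalences.
\end{proof}

\section{Completion and Kan replacement}\label{COMPL}

The \emph{completion} of a semi-theory $\C$ (compare \cite[\S3]{B2}) is the algebraic theory $\overline\C$ given by
\[
\overline\C(a,b)=\Map_\C\bigl(K\C(b,-),K\C(a,-)\bigr)=\bigl(K\C(a,-)\bigr)(b).
\]
It is functorial in $\C$ and is formed degreewise. A strict $\C$-algebra $A$ satisfies $A(a)=\Map_\C(K\C(a,-),A)$, so it extends naturally to $\overline\C$. The extension is unique, because a map $\overline\C(a,-)\to A^{A(a)}$ of strict $\C$-algebras is determined by its restriction to $\C(a,-)$. Hence $\Alg^{\overline\C}\cong\Alg^\C$.

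If $\T$ is an algebraic theory, then $\overline\T=\T$. Applying the uniqueness just noted to the algebras $\T(a,-)$, we see that completion is left adjoint to the inclusion of algebraic theories into semi-theories. So the category of algebraic theories is cocomplete. Its colimits are degreewise, and its $\kappa$-filtered colimits are computed on the spaces of morphisms.

We can therefore apply the small object argument in this category, freely adjoining fillers of horns $\Lambda\subset\Delta[n]$ in the spaces $\T(a,s)$, $s\in S$. The result is a functorial map
\[
\T\lra\T^\sharp
\]
to a Kan theory. To extend a strict algebra $A$ over one such filler is to extend the given map $\Lambda\times A(a)\to A(s)$ to $\Delta[n]\times A(a)$. In each degree we adjoin operations and no equations, so $\T^\sharp$ is degreewise free if $\T$ is.

The map $\T\to\T^\sharp$ need not be a weak equivalence. To see that it does not change the homotopy algebras we use the following criterion.

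\begin{lemma}\label{COMPARISON}
Let $G\colon\C\to\T$ be a map from a semi-theory to an algebraic theory. Suppose that whenever $B$ is a Kan $\T$-algebra and $X\to G^*B$ is a map from a homotopy $\C$-algebra which is a cell complex, there is a map $g\colon A\to B$ of Kan $\T$-algebras such that $X$ and $G^*A$ are connected by objectwise weak equivalences over $G^*B$. Then $G$ is a Morita equivalence.
\end{lemma}

\begin{proof}
Let $(L,U)$ be the derived adjunction and $\eta\colon X\to ULX$ its unit. We may take $X$ to be a homotopy algebra and a cell complex. By theorem \ref{RIGID} we may take $LX$ to be a Kan algebra $B$. Then $\eta$ is represented by a map $X\to G^*B$, so $\eta=U(g)\varphi$ for some $g\colon A\to LX$ and some isomorphism $\varphi\colon X\to UA$.

Let $h\colon LX\to A$ be adjoint to $\varphi$, so that $U(h)\eta=\varphi$. Then $U(gh)\eta=\eta$, whence $gh=\id$. Also $U(hg)\varphi=\varphi$, whence $U(h)U(g)=\id$. So $U(g)$, and with it $\eta$, is an isomorphism.
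\end{proof}

\begin{proposition}\label{SHARP}
For every algebraic theory $\T$ the map $\T\to\T^\sharp$ is a Morita equivalence.
\end{proposition}

\begin{proof}
Let $X\to B$ be as in lemma \ref{COMPARISON}. In $\Alg^\T$ factor $KX\to B$ as a horn extension $KX\to A$ followed by an objectwise fibration $g\colon A\to B$. Then $A$ is a Kan algebra, and $X\to A$ is an objectwise weak equivalence by lemma \ref{KEY}.

We extend the action on $A$ to $\T^\sharp$ one filler at a time, keeping $g$ a map of algebras. Each step is a lifting problem of the anodyne map $\Lambda\times A(a)\to\Delta[n]\times A(a)$ against the fibration $A(s)\to B(s)$, and so has a solution. Now lemma \ref{COMPARISON} applies.
\end{proof}

\section{Cellular resolution of a semi-theory}\label{RES}

Let $\Prj$ be the initial semi-theory; its morphisms are the identities and the projections. Call a semi-theory \emph{cellular} if it is built from $\Prj$ by a transfinite sequence of steps, each of which freely adjoins an $n$-simplex with prescribed boundary to one space of morphisms. The small object argument gives a functorial weak equivalence
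\[
\F\C\lra\C
\]
with $\F\C$ cellular.

Each $(\F\C)_k$ is obtained from $\Prj$ by freely adjoining arrows. On a strict algebra a free arrow $a\to b$ acts as a family of operations $\prod_jA(a_j)\to A(b_i)$, one for each $i$, subject to no equations. Hence $\overline{\F\C}$ is degreewise free.

The next proof is a transfer of structure in the manner of Boardman and Vogt \cite{BV}. It replaces the analysis of trees in \cite{B2}.

\begin{proposition}\label{CELLULAR}
If $\C$ is cellular, then $\C\to\overline\C$ is a Morita equivalence.
\end{proposition}

\begin{proof}
Let $X\to B$ be as in lemma \ref{COMPARISON}. Replacing $X$ by an objectwise weakly equivalent diagram over $B$, we may assume that $X\to B$ is an objectwise fibration. Define a Kan $\Prj$-algebra $A$ by $A(c)=\prod_iX(c_i)$. Then $A\to B$ is an objectwise fibration, and $X\to A$ is an objectwise weak equivalence of $\Prj$-diagrams over $B$. Form the fibrewise mapping path space
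\[
M=X\times_A\bigl(A^{\Delta[1]}\times_{B^{\Delta[1]}}B\bigr).
\]
It comes with an objectwise fibration $(r,q)\colon M\to X\times_BA$ of $\Prj$-diagrams, and both $r$ and $q$ are objectwise acyclic fibrations.

We will extend the actions of $\Prj$ on $M$ and $A$ to $\C$, so that $r$, $q$ and $A\to B$ become maps of $\C$-diagrams. Then $A$ is a Kan $\C$-algebra, hence a Kan $\overline\C$-algebra, and lemma \ref{COMPARISON} completes the proof.

We proceed by induction over the cells; limit stages require no choices. Consider an $n$-cell of morphisms from $a$ to $b$. Its action $\alpha_X\colon\Delta[n]\times X(a)\to X(b)$ is given. The actions $\alpha_M$ and $\alpha_A$ are given on $\partial\Delta[n]$. Choose a section $\sigma\colon A(a)\to M(a)$ of $q$. Since $r$ is an acyclic fibration, there is a map $t\colon\Delta[n]\times A(a)\to M(b)$ with
\[
t|_{\partial\Delta[n]\times A(a)}=\alpha_M(\id\times\sigma),\qquad rt=\alpha_X(\id\times r\sigma).
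\]
Put $\alpha_A=qt$. The first equation shows that this extends the given action of $\partial\Delta[n]$. The second shows that it covers the action on $B$.

The maps $\alpha_M$ and $t$ together define a map
\[
\bigl(\partial\Delta[n]\times M(a)\bigr)\cup\bigl(\Delta[n]\times\sigma A(a)\bigr)\lra M(b).
\]
It is a partial lift of
\[
\bigl(\alpha_X(\id\times r),\,\alpha_A(\id\times q)\bigr)\colon\Delta[n]\times M(a)\lra X(b)\times_{B(b)}A(b).
\]
Since $\sigma$ is anodyne and $(r,q)$ is a fibration, the partial lift extends to $\Delta[n]\times M(a)$. This extension is the required $\alpha_M$.
\end{proof}

\begin{proof}[Proof of theorem \ref{MAIN 1}]
Put $\T_\C=(\overline{\F\C})^\sharp$. This is a degreewise free Kan theory, functorial in $\C$. By (\ref{MORITA}), (\ref{CELLULAR}) and (\ref{SHARP}) the natural maps
\begin{equation}\label{ZIG}
\C\lla\F\C\lra\T_\C
\end{equation}
are Morita equivalences. Together with proposition \ref{MODEL} this gives left Quillen equivalences
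\[
\LSp^\C\lla\LSp^{\F\C}\lra\LSp^{\T_\C}\lra\Alg^{\T_\C}.\qedhere
\]
\end{proof}

\section{Discrete models of semi-theories}\label{DISC}

Let $H=\prod_{k\geq1}\Delta[k]^{\N}$. For every $k$ choose an isomorphism $H\times\Delta[k]\cong H$, taking the canonical one for $k=0$. The space $H$ is the nerve of a poset with a least element. So the corresponding constant map $0\colon H\to H$ is simplicially homotopic to the identity, and $Y\to\Map(H,Y)$ is a homotopy equivalence for every space $Y$.

For a semi-theory $\C$ define a semi-theory $\E\C$ by
\[
\E\C(a,b)=\Map_\C\bigl(\C(b,-)\times H,\ \C(a,-)\times H\bigr)=\Map\bigl(H,\C(a,b)\times H\bigr).
\]
The composite of $(f,u)\colon a\to b$ and $(g,v)\colon b\to c$ is
\[
h\longmapsto\bigl(g(h)\circ f(vh),\ uvh\bigr).
\]
As projections we take the constant maps $\tilde p_i=(p_i,0)$. Let $\D\C=(\E\C)_0$. This is a discrete semi-theory, functorial in $\C$.

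The pairs $(f,u)$ with $f$ constant along $H$ form a sub-semi-theory $\E'\C$ with morphism spaces $\C(a,b)\times\Map(H,H)$. We obtain natural maps
\begin{equation}\label{ZIG2}
\D\C\overset{\iota}{\lra}\E\C\lla\E'\C\lra\C,
\end{equation}
of which the last two are weak equivalences.

A simplicial category with enough tensors is a localization of its underlying category; see \cite[1.3.4.7]{HA} and \cite{ACK}. The second half of the next proof is a form of this fact. The first half shows that, with our choice of projections, the product conditions already force the localization.

\begin{lemma}\label{IOTA}
The map $\iota\colon\D\C\to\E\C$ is a Morita equivalence.
\end{lemma}

\begin{proof}
For $u\colon H\to H$ and $c\in O$ write $u_c=(\id_c,u)\in\D\C(c,c)$. We have
\[
\tilde p_i\circ0_c=\tilde p_i,\qquad 0_{c_i}\circ\tilde p_i=\tilde p_i,\qquad u_c\circ0_c=0_c.
\]
Let $X$ be fibrant and cofibrant in $\LSp^{\D\C}$. The first identity shows that $X(0_c)$ is a weak equivalence for $c\notin S$. For a sort $s$ apply the second identity to an object of arity $(s,s)$. It shows that $X(0_s)\times X(0_s)$ is a weak equivalence, and hence so is its retract $X(0_s)$. By the third identity all maps $X(u_c)$ are weak equivalences.

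The chosen isomorphisms $H\times\Delta[k]\cong H$ give bijections $\E\C(a,b)_k\cong\D\C(a,b)$, natural in $a\in\D\C$. Under them each simplicial operator acts by composition with a morphism of the form $u_b$. It follows that
\[
(\iota_!X)(b)=\int^{a\in\D\C}\E\C(a,b)\times X(a)
\]
is the diagonal of a simplicial space whose terms all equal $X(b)$ and whose operators have the form $X(u_b)$. These operators are weak equivalences. Hence the inclusion of the $0$-th term, which is the unit $X(b)\to(\iota_!X)(b)$, is a weak equivalence. In particular $\iota_!X$ is a homotopy algebra, so this unit represents the derived unit.
\end{proof}

\begin{proof}[Proof of theorem \ref{MAIN 2}]
By (\ref{ZIG}) a map $\C\to\C'$ is a Morita equivalence if and only if $\T_\C\to\T_{\C'}$ is one. So (i) follows from lemma \ref{MORITA}.

For (ii) we show that $\D$ is a homotopy inverse. All maps in (\ref{ZIG2}) are Morita equivalences, so $\D$ preserves Morita equivalences.

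Let $\T$ be a Kan theory. Applying $\T_{(-)}$ to (\ref{ZIG2}) gives a natural zigzag of weak equivalences between $\T_{\D\T}$ and $\T_\T$. The map $\F\T\to\T$ induces the first of the natural maps
\[
\T_\T=(\overline{\F\T})^\sharp\lra\T^\sharp\lla\T.
\]
By (\ref{ZIG}), proposition \ref{SHARP} and the two-out-of-three property, both are Morita equivalences of Kan theories. Hence they are weak equivalences.

Let $\C$ be discrete. Applying $\D$ to (\ref{ZIG}) gives a natural zigzag of Morita equivalences of discrete semi-theories between $\D\T_\C$ and $\D\C$. Since $H$ is connected and $\C$ is discrete, $\E\C=\E'\C$. So (\ref{ZIG2}) composes to a natural Morita equivalence $\D\C\to\C$.
\end{proof}

\section{Diagrams over a simplicial category}\label{DEG}

The following lemma reduces (\ref{KEY}) and (\ref{MODEL}) to statements about diagrams of sets. It plays the role of \cite[\S6]{B2}.

\begin{lemma}\label{DEGREEWISE}
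Let $\C$ be a semi-theory and $f\colon X\to X'$ a map in $\Sp^\C$. If $f_k\colon X_k\to X'_k$ is a local equivalence of $\C_k$-diagrams for every $k$, then $f$ is a local equivalence.
\end{lemma}

\begin{proof}
We twice use the following consequence of the description of local equivalences in \S\ref{MOD}.
\begin{itemize}
\item[$(*)$] Suppose a simplicial left adjoint between diagram categories preserves monomorphisms and objectwise weak equivalences, and its right adjoint takes injectively fibrant homotopy algebras to homotopy algebras. Then the left adjoint preserves local equivalences.
\end{itemize}

Let $\flat\C$ be the Grothendieck construction of $[k]\mapsto\C_k$ over $\Delta^{op}$, the flattening of Dwyer and Kan \cite{DK}. A $\flat\C$-diagram $Y$ consists of $\C_k$-diagrams of spaces $Y^{(k)}$ and compatible maps $Y^{(k)}\to\theta^*Y^{(l)}$ for $\theta\colon[l]\to[k]$. Here $\theta^*$ is restriction along $\C_k\to\C_l$. The cones of all the categories $\C_k$ make $\flat\C$ a product sketch.

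The functor $Y\mapsto Y^{(k)}$ has a right adjoint, which sends $Z$ to the diagram with $m$-th term $\prod_{\theta\colon[k]\to[m]}\theta^*Z$. Products of objectwise Kan homotopy algebras are homotopy algebras. So by $(*)$ the functor $Y\mapsto Y^{(k)}$ preserves local equivalences.

Now let $g$ be a map of $\flat\C$-diagrams such that every $g^{(k)}$ is a local equivalence, and let $\hat g$ be its fibrant replacement in $\LSp^{\flat\C}$. By the previous paragraph each $\hat g^{(k)}$ is a local equivalence between homotopy algebras. So $\hat g$ is an objectwise weak equivalence, and $g$ is a local equivalence.

The diagonal $d\colon\Sp^{\flat\C}\to\Sp^\C$, given by $(dY)(c)_k=Y^{(k)}(c)_k$, preserves monomorphisms and objectwise weak equivalences. Its right adjoint sends $Z$ to the diagram with $k$-th term $Z^{\Delta[k]}$. By $(*)$ the functor $d$ preserves local equivalences. Finally, the maps $f_k$ form a map $g$ of $\flat\C$-diagrams as above, and $f=dg$.
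\end{proof}

\section{Proofs of lemma \ref{KEY} and proposition \ref{MODEL}}\label{PF}

Suppose first that $\T$ is a discrete algebraic theory. For an $S$-sorted set $V$ put $\gen V=\coprod_{v\in V}\T(s_v,-)$, where $s_v$ is the sort of $v$. For a strict algebra $A$ in sets put $A[V]=K(A\sqcup\gen V)$. The symbol $\sqcup$ always denotes coproducts and pushouts of diagrams.

Call $A$ \emph{flat} if $A\sqcup\gen V\to A[V]$ is a local equivalence for every $V$. If $A$ is flat, then so is each $A[U]$, by the two-out-of-three property for
\[
A\sqcup\gen U\sqcup\gen V\lra A[U]\sqcup\gen V\lra A[U\sqcup V].
\]

\begin{lemma}\label{FREE}
If $Y$ is a coproduct of corepresentable functors, then $Y\to KY$ is a local equivalence and $KY$ is flat.
\end{lemma}

\begin{proof}
A coproduct of maps (\ref{LOC}) and identities gives a local equivalence $\gen V\to Y$ which $K$ makes invertible. So we may assume $Y=\gen V$.

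If $V$ is the arity of an object $c$, the unit is the map $\gen V\to\T(c,-)$, a local equivalence. If $V$ is empty and no object has empty arity, then $\gen V=\emptyset$ is already a strict algebra. Any nonempty $V$ is the $\kappa$-filtered union of its nonempty subsets $U$ with $|U|<\kappa$. Strict algebras are closed under $\kappa$-filtered colimits, so $\gen V\to K\gen V$ is the objectwise colimit of the local equivalences $\gen U\to K\gen U$.

Flatness follows by the two-out-of-three property for
\[
\gen V\sqcup\gen W\lra K\gen V\sqcup\gen W\lra K\gen{V\sqcup W}.\qedhere
\]
\end{proof}

The idea of the next lemma comes from Rezk's work on properness for finitary theories \cite{Re}.

\begin{lemma}\label{ALL FLAT}
If $\T$ is free, then every strict algebra $A$ in sets is flat, and $A\to A[V]$ is injective.
\end{lemma}

\begin{proof}
The underlying sorted set of $A[V]$ is built inductively from the elements of $A$ and of $V$ by forming formal expressions $\omega((t_i))$, where $\omega$ is one of the specified operations and not all $t_i$ lie in $A$. Operations with all arguments in $A$ are evaluated in $A$. This algebra has the required universal property, by induction on expressions. Thus $A\to A[V]$ is injective. Moreover, the underlying sorted set of $A[V]$ is a functor of the underlying sorted set of $A$.

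Let $B_\bullet\to A$ be the standard simplicial resolution by free algebras. On underlying sorted sets it has extra degeneracies. By the last observation so does $B_\bullet[V]\to A[V]$. Extra degeneracies pass to arbitrary products, so both maps are objectwise weak equivalences in $\Sp^\T$. By lemmas \ref{FREE} and \ref{DEGREEWISE} the map $B_\bullet\sqcup\gen V\to B_\bullet[V]$ is a local equivalence. Hence so is $A\sqcup\gen V\to A[V]$.
\end{proof}

Now let $\T$ be any algebraic theory. Call a strict algebra $A$ flat if every $A_k$ is flat over $\T_k$. A cell extension, and in particular a horn extension, has the form $A_k\to A_k[V]$ in degree $k$. So a cell extension of a flat algebra is flat.

Sequential colimits of strict algebras need not be computed objectwise. The next lemma controls the difference.

\begin{lemma}\label{CHAIN}
Let $A=A^0\to A^1\to\cdots$ be a continuous transfinite sequence of cofibrations in $\Alg^\T$, with $A$ flat. The map from its objectwise colimit $Y$ to its colimit $KY$ in $\Alg^\T$ is a local equivalence.
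\end{lemma}

\begin{proof}
Suppose first that the maps are cell extensions. In degree $k$ the sequence is $A_k[V_\alpha]$, for an increasing chain of sorted sets $V_\alpha$ with union $V$. Consider
\[
A_k\sqcup\gen V\lra Y_k\lra A_k[V].
\]
The first map is a filtered colimit of local equivalences, and the composite is a local equivalence, both by flatness. So the second map is one too, and lemma \ref{DEGREEWISE} applies.

In general the sequence is a retract of a sequence $(B^\alpha)$ of cell extensions with $B^0=A$. To construct it, write $A^{\alpha+1}$ as a retract under $A^\alpha$ of a cell extension $A^\alpha\to E$. Let $B^{\alpha+1}$ be the pushout of $B^\alpha\leftarrow A^\alpha\to E$ in $\Alg^\T$, and take colimits at limit ordinals. The claim passes to retracts.
\end{proof}

\begin{lemma}\label{HORN}
Every horn extension of a flat algebra $A$ is a local equivalence.
\end{lemma}

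\begin{proof}
Attaching one horn gives $A\to Y\to KY$, where $A\to Y$ is a pushout in $\Sp^\T$ of $\T(s,-)\times(\Lambda\subset\Delta[n])$. The first map is an objectwise weak equivalence. In degree $k$ the second has the form $A_k\sqcup\gen V\to A_k[V]$, so it is a local equivalence by lemma \ref{DEGREEWISE}. All stages of a horn extension of $A$ are flat. The lemma now follows by transfinite induction, using lemma \ref{CHAIN} at limit ordinals.
\end{proof}

\begin{proof}[Proof of lemma \ref{KEY}]
Each $X_k$ is a coproduct of corepresentable functors. By lemmas \ref{FREE} and \ref{DEGREEWISE} the map $X\to KX$ is a local equivalence, and $KX$ is flat. Lemma \ref{HORN} gives the second assertion.
\end{proof}

\begin{proof}[Proof of proposition \ref{MODEL}]
We use Smith's theorem \cite[\S1]{Bek}. Let $I$ be a set of maps in a locally presentable category, and let $W$ be an accessible class of maps which is closed under retracts and has the two-out-of-three property. Then $I$ and $W$ determine a combinatorial model structure, provided that:
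\begin{itemize}
\item[1)] maps with the right lifting property for $I$ lie in $W$;
\item[2)] the $I$-cofibrations in $W$ are closed under pushout and transfinite composition.
\end{itemize}

Let $I$ be the set of maps generating the cell extensions, and let $W$ be the class of local equivalences. It is accessible, being the preimage of the weak equivalences of a combinatorial model category under an accessible functor. A map with the right lifting property for $I$ is an acyclic fibration at each sort, hence at each object. This gives 1). By lemma \ref{ALL FLAT} all strict algebras are flat, so lemma \ref{CHAIN} gives closure under transfinite composition.

Let $A\to B$ be a cofibration, $A\to A'$ any map of strict algebras, and $B'$ their pushout in $\Alg^\T$. We claim that $A\to B$ is a monomorphism and that $B\sqcup_AA'\to B'$ is a local equivalence. Passing to retracts, we may assume that $A\to B$ is a cell extension, with $B_k=A_k[V]$. It is then a monomorphism by lemma \ref{ALL FLAT}. In degree $k$ consider
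\[
A'_k\sqcup\gen V=(A_k\sqcup\gen V)\sqcup_{A_k}A'_k\lra A_k[V]\sqcup_{A_k}A'_k\lra A'_k[V].
\]
The first map is a local equivalence, since $A_k$ is flat and both pushouts have a monic leg. The composite is one since $A'_k$ is flat. Lemma \ref{DEGREEWISE} now proves the claim. Thus pushouts along cofibrations in $\Alg^\T$ are homotopy pushouts in $\LSp^\T$. This gives the rest of 2), as well as left properness.

By lemma \ref{HORN} horn extensions are acyclic cofibrations, so fibrant objects are Kan. Conversely, let $A$ be Kan and let $A\to A'$ be a fibrant replacement. Factor it as a horn extension $A\to A''$ followed by an objectwise fibration $A''\to A'$. The latter is a local equivalence of Kan algebras, hence an objectwise acyclic fibration. So $A''$ is fibrant, and so is its retract $A$.

The functor $K$ takes the generating projective cofibrations and acyclic cofibrations to cell and horn extensions, and it inverts the maps (\ref{LOC}). Hence it is left Quillen on $\LSp^\T$ \cite[3.3.18]{Hi}. Its right adjoint preserves and reflects weak equivalences. By lemma \ref{KEY} the unit is a weak equivalence on cell complexes, and so on all cofibrant objects. Therefore $K$ is a Quillen equivalence.
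\end{proof}

\section{Sharpness}\label{LIMITS}

\begin{proof}[Proof of theorem \ref{SHAPES}]
Assume (ii). Passing to idempotent completions changes neither diagrams of spaces nor their homotopy limits. After this step a homotopy limit over $\J$ is the homotopy product of the values at the initial objects of the components. So a sketch of shape $\J$ has the same homotopy models as a product sketch, and (i) follows from remark \ref{SKETCH} and theorem \ref{MAIN 1}.

For the converse we work in the associated $\infty$-categories. Recall that a map is an \emph{effective epimorphism} if its target is the colimit of its \v{C}ech nerve. Limits of homotopy algebras are objectwise. For a map $f\colon X\to X'$ of homotopy algebras, the objectwise colimit of the \v{C}ech nerve consists of the components of the spaces $X'(c)$ which meet the image of $f$. This is again a homotopy algebra, because $\pi_0$ preserves homotopy products. So $f$ is an effective epimorphism if and only if it is objectwise surjective on $\pi_0$. Hence effective epimorphisms of homotopy algebras are stable under pullback. By theorem \ref{RIGID} the same holds for Kan algebras.

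Suppose that a component $\J_0$ violates (ii). An element $\lambda$ of $\lim_{\J_0}\J(j,-)$ would be a cone from $j$ to the identity functor of $\J_0$. Then $\lambda_j$ would be an idempotent whose splitting is initial. So these limits are empty. Since $\J_0$ is connected, the diagram of sets $Y_0=\coprod_{j\in\J}\J(j,-)$ has empty limit, although all its values are nonempty.

Adjoin to $\J$ a cone point $a$, and then a new object $z$ with a single arrow $a\to z$. Distinguish the cone at $a$. The homotopy models of this sketch are pairs $(Y,Z)$, consisting of a $\J$-diagram and a space, together with a map $\holim Y\to Z$. Their limits are formed componentwise. The functor $Y\mapsto(Y,\holim Y)$ is left adjoint to $(Y,Z)\mapsto Y$, so it preserves colimits. It carries the \v{C}ech nerve of $Y_0\to*$, whose colimit is $*$, to the \v{C}ech nerve of
\[
(Y_0,\emptyset)\lra(*,*).
\]
This map is therefore an effective epimorphism. Its pullback to $(\emptyset,*)$ is $(\emptyset,\emptyset)\to(\emptyset,*)$. The \v{C}ech nerve of the latter is constant at $(\emptyset,\emptyset)$, so it is not an effective epimorphism. Hence (i) fails.
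\end{proof}

For finite arities theorem \ref{RIGID} comes from a Quillen equivalence \cite{B1,Be}. For infinite arities a hypothesis such as the one in proposition \ref{MODEL} is needed.

\begin{proposition}
There is a discrete algebraic theory $\T$, with countable arities, such that $\Alg^\T$ has no model structure in which the weak equivalences are the local equivalences and for which $K$ is left Quillen.
\end{proposition}

\begin{proof}
It suffices to find a horn extension which is not a local equivalence. Let $\T$ be the two-sorted theory of pairs $(X,Y)$, where $X$ is a set and $Y$ is a $\Q$-vector space with linear operators $d_x$, $x\in X^{\N}$, satisfying $d_xd_{x'}=0$. Thus $Y$ is a module over the square-zero extension $\mathcal R_X=\Q\oplus\Q[X^{\N}]$.

Let $X$ be the ray, and let $X\to X'$ be a map to a Kan complex obtained by attaching horns. Then $X'^{\N}$ is contractible and $X^{\N}$ is disconnected. So the simplicial vector space $N=\Q[X'^{\N}]/\Q[X^{\N}]$ has $\pi_1N\neq0$.

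Let $Y$ be the simplicial $\Q[d]/(d^2)$-module whose normalized chain complex is the short exact sequence $\Q\to\Q[d]/(d^2)\to\Q$, placed in degrees $2,1,0$. Then $Y$ is contractible and $\pi_2(Y/dY)=\Q$. Let every $d_x$ act as $d$. The map $(X,Y)\to(X,0)$ is an objectwise acyclic fibration.

Attaching the horns of $X\to X'$ gives horn extensions $(X,Y)\to(X',Y')$ and $(X,0)\to(X',0)$, where $Y'=\mathcal R_{X'}\otimes_{\mathcal R_X}Y$. In each degree $\mathcal R_{X'}\cong\mathcal R_X\oplus N$ as an $\mathcal R_X$-module, with all $d_x$ acting trivially on $N$. So there is an exact sequence
\[
0\lra Y\lra Y'\lra N\otimes(Y/dY)\lra0,
\]
and $\pi_3Y'\neq0$ by the K\"unneth theorem. Hence the map of Kan algebras $(X',Y')\to(X',0)$ is not a local equivalence. By the two-out-of-three property one of the two horn extensions is not a local equivalence either.
\end{proof}

\section{The unbounded case}\label{UNB}

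Some theories, such as that of compact Hausdorff spaces, have operations of unbounded arity. To treat them we adopt the usual convention of universes. Let $\kappa$ be an uncountable strongly inaccessible cardinal, and call a set or a space \emph{small} if it has cardinality less than $\kappa$. A monad on small sets then gives a one-sorted discrete algebraic theory with small sets of morphisms.

\begin{corollary}\label{UNBOUNDED}
Let $\T$ be an algebraic theory such that $S$ and all spaces $\T(a,b)$ are small. The inclusion of Kan algebras with small values into homotopy algebras with values of small homotopy type is an equivalence of homotopy theories.
\end{corollary}

\begin{proof}
By theorem \ref{RIGID} we may replace the target by the category of Kan algebras with values of small homotopy type. We then have a full, exact inclusion of categories of fibrant objects. By Cisinski's approximation theorem \cite[\S7.6]{Ci}, such an inclusion is an equivalence of homotopy theories if every object $X$ of the larger category receives a weak equivalence from an object of the smaller one.

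Let $A^{-1}$ be the initial strict algebra. Given $A^{n-1}\to X$, consider all sorts $s$, all maps $\partial\Delta[n]\to A^{n-1}(s)$, and all homotopy classes relative to the boundary of fillers of their images in $X(s)$. Form $A^n\to X$ by attaching one $n$-cell for each such choice and mapping it to a representative filler.

By induction each $A^n$ is degreewise free on a small set. It is therefore degreewise corepresentable or empty, and so has small values. The map $A^{n-1}\to A^n$ is an isomorphism in degrees below $n$. Hence the colimit $A$ has small values and the following property: if the image of a map $\partial\Delta[n]\to A(s)$ has a filler in $X(s)$, then that filler lifts to $A(s)$ up to homotopy relative to the boundary.

Given a horn in $A(s)$, fill its image in $X(s)$ and use this property to lift the missing face. We obtain a map $\partial\Delta[n]\to A(s)$ extending the horn, whose image in $X(s)$ is null-homotopic. Using the property again, we can fill it in $A(s)$. So $A$ is a Kan algebra. The same property now shows that $A\to X$ is a weak equivalence.
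\end{proof}

\end{document}
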